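# Dense Packings of the Snub Cube and Snub Dodecahedron

Claude

*Autonomous unpublished manuscript*

**How the shape of a particle determines its densest arrangement is a basic question in discrete geometry and in the study of crystals and granular matter [1,2]. Torquato and Jiao proposed that lattice packings are densest for all of the Platonic and Archimedean solids except the tetrahedron and the truncated tetrahedron [3]. Their list includes the two chiral solids, the snub cube and the snub dodecahedron. The densest known packings of these two have remained the optimal lattice packings of Betke and Henk, with densities 0.7877 and 0.7886 [4–6]. Here we construct denser packings of both, with densities above 0.78896 and 0.78902. Each consists of alternating layers of left- and right-handed copies, and each is verified by nine linear inequalities and a distance estimate. It follows that, with mirror images counted as congruent, a lattice packing can be optimal for a Platonic or Archimedean solid only if the solid is centrally symmetric. This proves the converse of the Torquato–Jiao conjecture.**

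A packing of a convex body $K$ is a family of congruent copies of $K$ with disjoint interiors. Its density $\phi$ is the proportion of space that the copies occupy. As is usual in discrete geometry, congruence here includes reflection. We write $\phi_{max}$ for the supremum of $\phi$ over all packings, and $\phi_{max}^{lattice}$ for the maximum over packings formed by the translates of $K$ along a lattice.

Betke and Henk determined $\phi_{max}^{lattice}$ for all eighteen Platonic and Archimedean solids, using an algorithm based on Minkowski's theory [4,7]. Torquato and Jiao conjectured that $\phi_{max}=\phi_{max}^{lattice}$ for the centrally symmetric ones [3], and this has been confirmed for the rhombicuboctahedron [5]. Lattices are known to be inferior for two solids [8]. Tetrahedra pack with density $4000/4671$ [9,10], against a lattice optimum of $18/49$ [11]. Truncated tetrahedra pack with density $207/208$ [12,13], against a lattice optimum of $0.6809\ldots$ [4].

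The only other solids in the two families that lack a centre of symmetry are the snub cube and the snub dodecahedron. Ref. 3 grouped them with the centrally symmetric solids. Torquato and Jiao later recorded their chirality, but named them as special cases in which a lattice is optimal nonetheless, because they possess pairs of parallel faces [6]. Simulations with several particles per cell found nothing denser than the lattices [5]. Our main result is the following.

**Theorem.** *The snub cube has a periodic packing with $\phi>0.78896$, and the snub dodecahedron has one with $\phi>0.78902$. Each has one particle of each handedness per fundamental cell.*

**Table 1.** Densities, rounded to six decimals.

| Solid | Optimal lattice [4] | This work |
|---|---|---|
| Snub cube | 0.787680 | 0.788965 |
| Snub dodecahedron | 0.788640 | 0.789029 |

The first lattice entry is evaluated from the exact lattice in ref. 4. Ref. 6 tabulates it as 0.787699, and the difference does not affect the comparison.

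Together with the results for the tetrahedron and truncated tetrahedron, Table 1 gives the following conclusion. *Every Platonic or Archimedean solid without central symmetry has $\phi_{max}>\phi_{max}^{lattice}$.* This conclusion uses the lattice optima of ref. 4, but the proof of the theorem does not.

Our packings are *double lattices*: unions of a lattice packing of $K$ and its image under inversion in a point. Kuperberg and Kuperberg developed this construction in the plane [14]. It has since been applied to polyhedra [9,15], and it underlies one of the organizing principles of ref. 6. For a chiral solid, the inverted copy $-K$ has the opposite handedness.

We describe a double lattice by four vectors. Two independent vectors $\mathbf a_1,\mathbf a_2$ span a plane with normal $\mathbf N=\mathbf a_1\times\mathbf a_2$. Two inversion centres $\mathbf p,\mathbf q$ lie on opposite sides of it, with $\mathbf N\cdot\mathbf p>0>\mathbf N\cdot\mathbf q$. Let $\Lambda$ be the lattice generated by $\mathbf a_1$, $\mathbf a_2$ and $\mathbf p-\mathbf q$. The particles are

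$$K+2\mathbf v\quad\text{and}\quad -K+2(\mathbf p+\mathbf v),\qquad \mathbf v\in\Lambda. \tag{1}$$

A fundamental cell of $2\Lambda$ holds two particles. Hence, if (1) is a packing and $K$ has volume $V$, the density is

$$\phi=\frac{V}{4\,\mathbf N\cdot(\mathbf p-\mathbf q)}. \tag{2}$$

For nearly round particles, nonoverlap reduces to a short test, in the spirit of Minkowski's test for lattices [4,7]. Choose signs $\epsilon,\epsilon'=\pm1$ and form the triples

$$P=\{\mathbf p,\ \mathbf p+\epsilon\mathbf a_1,\ \mathbf p+\epsilon\mathbf a_2\},\qquad Q=\{\mathbf q,\ \mathbf q+\epsilon'\mathbf a_1,\ \mathbf q+\epsilon'\mathbf a_2\}.$$

**Lemma.** *Let the convex body $K$ lie in the ball $|\mathbf x|^2\le1.4\,\ell$ for some $\ell>0$. Suppose that:*

*(i) the vectors $\mathbf a_1$, $\mathbf a_2$, $\mathbf a_1-\mathbf a_2$ and the six points of $P\cup Q$ have squared lengths between $\ell$ and $1.3\,\ell$;*

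*(ii) each $\mathbf v\in\{\mathbf a_1,\mathbf a_2,\mathbf a_1-\mathbf a_2\}$ satisfies $|\mathbf n\cdot\mathbf v|\ge h$ for some slab $|\mathbf n\cdot\mathbf x|\le h$ that contains $K$;*

*(iii) no point of $P\cup Q$ is interior to $K$.*

*Then (1) is a packing.*

The proof is in Methods. Condition (ii), for particles of the same hand, involves two opposite supporting planes. Condition (iii), for particles of opposite hands, can be met using any single face.

We first treat the snub cube. Let $t$ be the real root of $t^3+t^2+t=1$, and put $\tau=1+t+t^2$ and $\gamma=2t+t^2$. To eight decimals,

$$t=0.54368901,\quad t^2=0.29559774,\quad \tau=1.83928676,\quad \gamma=1.38297577.$$

The snub cube is the convex hull of the images of $(t,t^2,1)$ under the 24 rotations of the cube. Its squared circumradius is $1+t^2+t^4<1.4$, and its volume is $V=5.288715\ldots$. Its points satisfy

$$|x|,|y|,|z|\le1,\qquad \pm x\pm y\pm z\le\tau,\qquad t^2x+y+\gamma z\le\tau, \tag{3}$$

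as well as the rotated copies of the last inequality (see Methods). These three types correspond to the 6 squares, the 8 octahedral triangles and the 24 snub triangles. The optimal lattice has volume $8(\tau-1)$ per particle [4].

An exactly solvable family shows where the gain comes from. For a parameter $y$, put $Z=\tau-\tfrac32+y$ and

$$\mathbf a_1=(-\tfrac12,\ y-1,\ Z),\qquad \mathbf a_2=(\tfrac12,\ y-1,\ Z),\qquad \mathbf p=(x-\tfrac12,\ 1,\ z-Z),$$

where $x$ and $z$ are still to be chosen. Then $\mathbf a_1$ and $\mathbf a_2$ lie in planes of octahedral triangles, while $\mathbf a_2-\mathbf a_1$ and $\mathbf p$ lie in planes of squares. Take $\epsilon=1$, and let $Q$ be the image of $P$ under the half-turn about the first axis. The volume per particle is then $8D$, where

$$D=yZ+(1-y)z.$$

It remains to place the points $\mathbf p+\mathbf a_2=(x,y,z)$ and $\mathbf p+\mathbf a_1=(x-1,y,z)$. If they lie in the octahedral planes with normals $(1,1,1)$ and $(-1,1,1)$, then

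$$D=\tau-1+2(y-\tfrac12)^2,$$

whose minimum is the lattice value.

Suppose instead that the second point lies in the plane of the snub triangle with normal $(-1,t^2,\gamma)$. This gives $z=1+\tfrac12(t-t^2)-ty$ and $x=\tau-y-z$, so that

$$D=1+\tfrac12(t-t^2)-\tfrac12(3+t-3t^2)\,y+(1+t)\,y^2.$$

The minimum occurs at $y=(7-6t-t^2)/8=0.43028\ldots$ and equals

$$D=\tau-1-\frac{3-6t+t^2}{32}=\tau-1-0.001045\ldots. \tag{4}$$

At this point $x\approx0.5189$, $z\approx0.8901$ and $Z\approx0.7696$, and all nine squared lengths lie between 1 and 1.25. The lemma applies with $\ell=1$ and gives $\phi=0.78866\ldots$, which already exceeds the lattice optimum.

Giving up the half-turn symmetry brings one more snub triangle into use. The resulting vectors are in Table 2. Each row gives an inequality $\mathbf n\cdot\mathbf x\le h$ that holds on the solid, and shows that the listed vector $\mathbf v$ has $\mathbf n\cdot\mathbf v\ge h$. In the first three rows, $-\mathbf n\cdot\mathbf x\le h$ also holds on the solid. All conditions of the lemma are therefore met with $\ell=1$.

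**Table 2.** The packing of snub cubes. Coordinates are exact.

| $\mathbf v$ | Coordinates | $\mathbf v\cdot\mathbf v$ | $\mathbf n$ | $\mathbf n\cdot\mathbf v$ | $h$ |
|---|---|---|---|---|---|
| $\mathbf a_1$ | $(-0.53,\,-0.574,\,0.73529)$ | 1.151 | $(-1,-1,1)$ | 1.83929 | $\tau$ |
| $\mathbf a_2$ | $(0.47,\,-0.56,\,0.80929)$ | 1.189 | $(1,-1,1)$ | 1.83929 | $\tau$ |
| $\mathbf a_2-\mathbf a_1$ | $(1,\,0.014,\,0.074)$ | 1.006 | $(1,0,0)$ | 1 | 1 |
| $\mathbf p$ | $(-0.01957,\,1,\,0.10623)$ | 1.012 | $(0,1,0)$ | 1 | 1 |
| $\mathbf p+\mathbf a_1$ | $(-0.54957,\,0.426,\,0.84152)$ | 1.192 | $(-1,t^2,\gamma)$ | 1.8392964 | $\tau$ |
| $\mathbf p+\mathbf a_2$ | $(0.45043,\,0.44,\,0.91552)$ | 1.235 | $(t^2,1,\gamma)$ | 1.8392881 | $\tau$ |
| $\mathbf q$ | $(0.03553,\,-1,\,-0.11247)$ | 1.014 | $(0,-1,0)$ | 1 | 1 |
| $\mathbf q-\mathbf a_1$ | $(0.56553,\,-0.426,\,-0.84776)$ | 1.220 | $(1,-1,-1)$ | 1.83929 | $\tau$ |
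| $\mathbf q-\mathbf a_2$ | $(-0.43447,\,-0.44,\,-0.92176)$ | 1.232 | $(-1,-t^2,-\gamma)$ | 1.8393048 | $\tau$ |

For these vectors,

$$\mathbf N=(-0.05277006,\ 0.77451,\ 0.56658),\quad \mathbf N\cdot\mathbf p\approx0.8357305,\quad \mathbf N\cdot\mathbf q\approx-0.8401082.$$

Equation (2) gives

$$\phi>\frac{5.288715}{4\times1.675839}>0.78896,$$

which proves the first half of the theorem.

We turn to the snub dodecahedron. Let $g=(1+\sqrt5)/2$, let $\xi$ be the positive root of $\xi^3+2\xi^2=g^2$, and put $H=g\xi(2-\xi^2)$. To eight decimals,

$$g=1.61803399,\qquad \xi=0.94315126,\qquad H=1.69462707.$$

In the coordinates given in Methods, the solid has squared circumradius $0.9401\ldots$ and volume $V=3.422121\ldots$. It lies in the slab $|z|\le\xi$. Its pentagons give the inequalities $\mathbf n\cdot\mathbf x\le H$, where $\mathbf n$ is any cyclic permutation of $(0,\pm1,\pm g)$. Four of its snub triangles give the inequalities $\mathbf n_i\cdot\mathbf x\le\xi$, where, to eight decimals,

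$$\begin{aligned}
\mathbf n_1&=(-0.34731353,\ \ 0.72849969,\ -0.60661117),\\
\mathbf n_2&=(-0.43929673,\ \ 0.78534843,\ \ 0.45777924),\\
\mathbf n_3&=(-0.17873726,\ -0.83268556,\ -0.54222076),\\
\mathbf n_4&=(-0.27072046,\ -0.88953430,\ \ 0.39338883).
\end{aligned} \tag{5}$$

In the optimal lattice, every particle meets twelve neighbours along pentagons. The packing in Table 3 has a different structure. Six neighbours face pentagons almost centrally, two face edges, and four of the opposite hand face snub triangles. The layers are stacked as in hexagonal close packing. Table 3 is read in the same way as Table 2, and it verifies the lemma with $\ell=0.75$.

**Table 3.** The packing of snub dodecahedra. Coordinates are exact.

| $\mathbf v$ | Coordinates | $\mathbf v\cdot\mathbf v$ | $\mathbf n$ | $\mathbf n\cdot\mathbf v$ | $h$ |
|---|---|---|---|---|---|
| $\mathbf a_1$ | $(0.74589,\,0.027,\,0.48776)$ | 0.795 | $(g,0,1)$ | 1.6946354 | $H$ |
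| $\mathbf a_2$ | $(0.76589,\,0.032,\,-0.4554)$ | 0.795 | $(g,0,-1)$ | 1.6946361 | $H$ |
| $\mathbf a_1-\mathbf a_2$ | $(-0.02,\,-0.005,\,0.94316)$ | 0.890 | $(0,0,1)$ | 0.94316 | $\xi$ |
| $\mathbf p$ | $(0.43703,\,0.77724,\,0.01079)$ | 0.795 | $(1,g,0)$ | 1.6946307 | $H$ |
| $\mathbf p-\mathbf a_1$ | $(-0.30886,\,0.75024,\,-0.47697)$ | 0.886 | $\mathbf n_1$ | 0.9431562 | $\xi$ |
| $\mathbf p-\mathbf a_2$ | $(-0.32886,\,0.74524,\,0.46619)$ | 0.881 | $\mathbf n_2$ | 0.9431523 | $\xi$ |
| $\mathbf q$ | $(0.49625,\,-0.74064,\,0.00947)$ | 0.795 | $(1,-g,0)$ | 1.6946307 | $H$ |
| $\mathbf q-\mathbf a_1$ | $(-0.24964,\,-0.76764,\,-0.47829)$ | 0.880 | $\mathbf n_3$ | 0.9431615 | $\xi$ |
| $\mathbf q-\mathbf a_2$ | $(-0.26964,\,-0.77264,\,0.46487)$ | 0.886 | $\mathbf n_4$ | 0.9431615 | $\xi$ |

For these vectors,

$$\mathbf N=(-0.02790412,\ 0.7132488124,\ 0.00318945),\quad \mathbf N\cdot\mathbf p\approx0.5422050,\quad \mathbf N\cdot\mathbf q\approx-0.5420778.$$

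Equation (2) gives

$$\phi>\frac{3.422121}{4\times1.084283}>0.78902,$$

which completes the proof of the theorem.

Why do parallel faces fail to make the lattices optimal? Only 14 of the 38 faces of the snub cube, and 32 of the 92 faces of the snub dodecahedron, have a parallel partner. The rest are the snub triangles, along which two translates can never meet face to face. A particle and its inverted image can meet face to face along any face, and our packings use this extra freedom. They give a hard-particle counterpart of Wallach's empirical rule that racemic crystals tend to be denser than single-handed ones [16].

An arbitrarily small share of mirror images is enough to beat every lattice. Divide space into large cubes. Fill one cube in every $m$ with the new packing, of density $\phi$, and the others with the optimal lattice packing, discarding particles that cross a cube boundary. As the cubes grow, the density tends to $\phi_{max}^{lattice}+(\phi-\phi_{max}^{lattice})/m$.

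Several questions remain. The relative gains are small, about 0.16% and 0.05%, and we do not claim that either packing is optimal. The insphere bound of ref. 3 allows densities up to about 0.935 and 0.855. Our construction needs both hands, so it leaves open whether the lattices are optimal among packings of a single hand. It also leaves open the Torquato–Jiao conjecture for the solids that do have a centre of symmetry. If that conjecture holds, central symmetry is exactly the condition under which a Platonic or Archimedean solid has an optimal packing that is a lattice.

## METHODS SUMMARY

A convex body and its image under inversion in a point overlap only if that point is interior to the body. Two translates are separated by any slab that contains the body and is no wider than their displacement across it. A quadratic identity shows that all but twelve neighbours of a particle are too distant to overlap it, which leaves nine inequalities. The supporting planes in these inequalities are derived from the vertex coordinates. The packings are specified by exact terminating decimals, and no simulation is used.

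## METHODS

We first prove the lemma. Rescale so that $\ell=1$.

If $K$ and $-K+2\mathbf x$ share an interior point $\mathbf y$, then $\mathbf y$ and $2\mathbf x-\mathbf y$ are interior to $K$. So is their midpoint $\mathbf x$, and in particular $|\mathbf x|^2<1.4$.

If $K$ and $K+2\mathbf v$ share an interior point, then $2\mathbf v$ is a difference of two interior points of $K$. Hence $|\mathbf v|^2<1.4$, and $|\mathbf n\cdot\mathbf v|<h$ for every slab $|\mathbf n\cdot\mathbf x|\le h$ containing $K$. The same holds for two translates of $-K$.

By (ii) and (iii), it is therefore enough to prove two statements:

(a) Every nonzero $\mathbf v\in\Lambda$ other than $\pm\mathbf a_1,\pm\mathbf a_2,\pm(\mathbf a_1-\mathbf a_2)$ has $|\mathbf v|^2\ge1.4$.

(b) Every $\mathbf x\in\mathbf p+\Lambda$ outside $P\cup Q$ has $|\mathbf x|^2\ge1.4$.

Let $L$ be the plane lattice generated by $\mathbf a_1$ and $\mathbf a_2$. Let $\mathbf x_0,\mathbf x_1,\mathbf x_2$ be the points of $P$, or those of $Q$. Define $s_i$ and $\eta_i$ by

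$$s_i+s_j=|\mathbf x_i-\mathbf x_j|^2\quad(i\ne j),\qquad \eta_i=|\mathbf x_i|^2-1.$$

Condition (i) gives

$$s_i\ge\tfrac12(1+1-1.3)=0.35,\qquad s_0+s_1+s_2\le1.95,\qquad 0\le\eta_i\le0.3.$$

For real numbers $k_0,k_1,k_2$ with sum $\sigma$,

$$\begin{aligned}
\Big|\sum_i k_i\mathbf x_i\Big|^2
&=\sigma\sum_i k_i|\mathbf x_i|^2-\sum_{i<j}k_ik_j|\mathbf x_i-\mathbf x_j|^2\\
&=\sigma^2+\sum_i\big[s_ik_i^2-\sigma(s_i-\eta_i)k_i\big].
\end{aligned} \tag{6}$$

The vectors of $L$ correspond to integer triples with $\sigma=0$. The permutations of $(1,-1,0)$ give the six vectors excluded in (a). Every other nonzero triple has $\sum k_i^2\ge6$, so its vector has squared length at least $2.1$.

The points of $\mathbf x_0+L$ correspond to integer triples with $\sigma=1$. For $k_i\ge0$ the bracket in (6) is nonnegative. For $k_i\le-1$ it is at least $2s_i-\eta_i\ge0.4$. A triple with no negative entry gives one of the $\mathbf x_i$. Every other point of $\mathbf x_0+L$ therefore has squared length at least $1.4$.

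For real triples with $\sigma=1$, each bracket is at least $-(s_i-\eta_i)^2/(4s_i)\ge-s_i/4$. The plane through the $\mathbf x_i$ thus has squared distance at least $1-1.95/4>1/2$ from the origin. The planes of $P$ and $Q$ lie on opposite sides of the origin, so they are more than $\sqrt2$ apart. This distance is the spacing between consecutive layers of $\Lambda$, and also of $\mathbf p+\Lambda$. Every layer other than $L$, $\mathbf p+L$ and $\mathbf q+L$ is therefore more than $\sqrt2$ from the origin. This proves (a) and (b), and hence the lemma. ∎

We next verify the inequalities (3) for the snub cube. The first two types are immediate, because each vertex is a signed permutation of $\mathbf u=(t^2,t,1)$. The point $\mathbf u$ itself is not a vertex, since the signed permutation taking $(t,t^2,1)$ to it has determinant $-1$.

Put $\mathbf S=(t^2,1,\gamma)$, whose entries are positive and increasing. Any signed permutation $(x,y,z)$ of $\mathbf u$ other than $\mathbf u$ violates one of $0<x<y<z$. Changing the sign of $x$, or exchanging the offending adjacent pair, then increases its scalar product with $\mathbf S$. Repeating this step must end at $\mathbf u$, and the last point before $\mathbf u$ is one of

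$$(-t^2,t,1),\qquad (t,t^2,1),\qquad (t^2,1,t).$$

Using $t^3=1-t-t^2$ and $t^4=2t-1$, each of these has scalar product $\tau$ with $\mathbf S$. Hence $\mathbf S\cdot\mathbf x\le\tau$ at every vertex. A quarter-turn about the third axis takes $\mathbf S$ to $(-1,t^2,\gamma)$. A further half-turn about the first axis gives $(-1,-t^2,-\gamma)$. These are the snub normals in Table 2.

The edge length $e$ satisfies $e^2=2(t^2+t^4)$. The six squares lie at distance 1 from the centre. The 32 triangles are congruent and inscribed in one sphere, so they all lie at distance $\tau/\sqrt3$. Summing the pyramids over the faces gives

$$V=2(t^2+t^4)\left(2+\tfrac83\tau\right)=5.288715\ldots.$$

For the snub dodecahedron we use standard coordinates [17]. Let $I$ be the rotation group of the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm g)$. The solid is the convex hull of the orbit under $I$ of

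$$\mathbf w=(w_1,w_2,\xi),\qquad w_1=g^2(1-\xi),\qquad w_2=g\xi(1-\xi^2).$$

In these coordinates, $\mathbf w$ belongs to the pentagon with normal $(0,1,g)$ and to the triangle with normal $(g^{-1},0,g)$. The segment from $\mathbf w$ to $\mathbf w'=(-w_1,-w_2,\xi)$ is an edge shared by two snub triangles. From the definitions and the cubic equation for $\xi$,

$$w_1^2+w_2^2=\xi^2(1-\xi),\qquad |\mathbf w|^2=2\xi^2-\xi^3,$$

$$(0,1,g)\cdot\mathbf w=H,\qquad (g^{-1},0,g)\cdot\mathbf w=g.$$

The third identity yields the twelve pentagon inequalities. The first shows that the edge length satisfies $e^2=4\xi^2(1-\xi)$.

Let $\mathbf r$ be the third vertex of either triangle on the edge $\mathbf w\mathbf w'$. Then $|\mathbf r|=|\mathbf w|$ and

$$\mathbf r\cdot\mathbf w=\mathbf r\cdot\mathbf w'=|\mathbf w|^2-\tfrac12e^2=\xi^3.$$

So $\mathbf r$ has third coordinate $\xi^2$. Its projection on the first two coordinates is perpendicular to $(w_1,w_2)$ and has squared length $2\xi^2-\xi^3-\xi^4=g^2(1-\xi)$. Therefore

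$$\mathbf r=(\pm gw_2/\xi,\ \mp gw_1/\xi,\ \xi^2).$$

Substitution shows that the two triangles lie in the planes $\mathbf T_\pm\cdot\mathbf x=\xi$, where

$$\mathbf T_\pm=(\pm w_2/g,\ \mp w_1/g,\ 1)\approx(\pm0.104185866,\ \mp0.091983195,\ 1).$$

Thus $\mathbf T_\pm\cdot\mathbf x\le\xi$ on the solid. Averaging the two inequalities gives $z\le\xi$. The half-turn $X=\operatorname{diag}(1,-1,-1)$ belongs to $I$ and gives $z\ge-\xi$.

The matrices

$$A=\frac12\begin{pmatrix}g&-1&-g^{-1}\\1&g^{-1}&g\\-g^{-1}&-g&1\end{pmatrix},\qquad
B=\frac12\begin{pmatrix}g&1&-g^{-1}\\1&-g^{-1}&g\\g^{-1}&-g&-1\end{pmatrix}$$

are orthogonal with determinant 1. The adjacent icosahedron vertices $(0,1,g)$ and $(0,-1,g)$ are sent by $A$ to $(-1,g,0)$ and $(0,1,g)$. They are sent by $B$ to $(0,1,-g)$ and $(-1,g,0)$. Since $I$ is transitive on directed edges, both matrices belong to $I$. The normals in (5) are exactly

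$$\mathbf n_1=B\mathbf T_-,\qquad \mathbf n_2=A\mathbf T_-,\qquad \mathbf n_3=XA\mathbf T_+,\qquad \mathbf n_4=XB\mathbf T_+,$$

so each satisfies $\mathbf n_i\cdot\mathbf x\le\xi$ on the solid.

The twelve pentagons lie at distance $H/\sqrt{g^2+1}$ from the centre, and the 80 triangles lie at distance $g/\sqrt3$. Summing the pyramids gives

$$V=4\xi^2(1-\xi)\left[(g^2+1)H+\tfrac{20}{3}g\right]=3.422121\ldots.$$

Finally, rounding does not affect any comparison in Tables 2 and 3. The three rows with $h=1$ are exact equalities. In every other row, $\mathbf n\cdot\mathbf v-h$ exceeds $9\times10^{-7}$. Each eight-decimal constant is within $10^{-8}$ of its exact value, and the absolute values of the coordinates of each listed vector sum to less than 2. Evaluating $\mathbf n\cdot\mathbf v-h$ with those constants therefore incurs an error below $3\times10^{-8}$.
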